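\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\Hom}{\text{\sffamily\upshape Hom}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title{Products, $\Hom$-complexes and the Hopf map}
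\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that if a finite product of free $\ZZ_2$-complexes maps
  equivariantly to the $2$-sphere, then one of the factors maps equivariantly
  to the $3$-sphere. Hence a product of graphs needs at least five colors as
  soon as the complex $\Hom(K_2,G)$ of every factor has index at least~$4$. No
  lower bound on the chromatic numbers of the factors has this effect. For
  simply connected factors the $3$-sphere can be replaced by the $2$-sphere,
  and we show that in general it cannot. This settles the first open case of
  the topological Hedetniemi conjecture: for the $2$-sphere the conjecture
  fails, by exactly one dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{product} $G\times H$ of two graphs has the vertex set
$V(G)\times V(H)$, with $(x,y)$ adjacent to $(x',y')$ whenever $xx'$ and $yy'$
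are edges. The \emph{$\Hom$-complex} $\Hom(K_2,G)$ is a polytopal complex whose
cells are the ordered complete bipartite subgraphs of~$G$. Exchanging the two
sides is a free involution, and the \emph{index} of the complex is the least
dimension of a sphere to which it maps equivariantly. The inequality
$\chi(G)\ge\ind\Hom(K_2,G)+2$, which descends from Lov\'asz's proof of Kneser's
conjecture~\cite{Lovasz}, is the basic application of $\Hom$-complexes to graph
coloring~\cite{BK,Kozlov}.

A coloring of either factor yields a coloring of $G\times H$, and Hedetniemi
conjectured that one can never do better. This is true for three
colors~\cite{ES}, but false for many colors~\cite{Shitov} and even for
four~\cite{Tardif}. Recently, Raanes~\cite{Raanes} showed that four colors can
suffice for the product of two graphs of arbitrarily large chromatic number.
One would therefore like to know how much of the \emph{topological} bound
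survives in a product. Matsushita~\cite{Matsushita} and Wrochna~\cite{Wrochna}
arrived at the statement
\begin{equation}\label{eq:conj}
  \text{if $X\times Y$ maps equivariantly to $S^d$, then so does $X$ or $Y$,}
\end{equation}
for finite free $\ZZ_2$-complexes $X$ and~$Y$. It is known as the
\emph{topological Hedetniemi conjecture}; see~\cite{Daneshpajouh} for a recent
account. They proved it for $d\le1$. It also holds if one factor is a sphere,
and its analogues for the coindex and the cohomological index are true
\cite{SZ,DKV}. However, these two invariants can be far smaller than the
index~\cite{Stolz}. The first open case is $d=2$. This is the case of four
colors, since $\Hom(K_2,K_4)$ is the boundary of the cuboctahedron
(cf.~\cite[Section~3]{Pfeifle}).

We begin with an elementary lemma on maps of degree zero. It shows
that~\eqref{eq:conj} holds for every~$d$ if the factors are $(d-1)$-connected
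(Theorem~\ref{thm:connected}).

Next, we drop all hypotheses on the factors and take $d=2$. Our main result,
Theorem~\ref{thm:main}, says that \emph{if $X_1\times\dots\times X_r$ maps
equivariantly to~$S^2$, then some $X_i$ maps equivariantly to~$S^3$}. To our
knowledge, no bound on $\min_i\ind X_i$ was known before, even for $r=2$. The
proof has two steps. We use the Hopf map to send one of the factors to a
quotient~$\LL$ of the free loop space of~$S^3$ (Proposition~\ref{prop:lift}),
and then we bound the index of every complex that maps to~$\LL$
(Theorem~\ref{thm:L}). It follows that every $4$-colorable product of graphs,
and in particular each of those found by Raanes, has a factor whose topological
bound is at most~$5$ (Corollary~\ref{cor:graphs}).

Finally, in Section~\ref{sec:sharp} we show that the lost dimension cannot be
recovered. There are complexes with $\ind X=3$, with $\ind Y$ as large as we
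like, and with $\ind(X\times Y)=2$ (Theorem~\ref{thm:sharp}). For $d\ge3$, this
paper proves nothing beyond Theorem~\ref{thm:connected}.

\section{$\Hom$-complexes and products}

\subsection{The index}

A \emph{$\ZZ_2$-space} is a space with an involution, always denoted
by~$\tau$, and a \emph{$\ZZ_2$-map} is an equivariant map. Unless we say
otherwise, spheres carry the antipodal involution and products the diagonal
one. By a \emph{complex} we mean a finite CW-complex with an involution that
permutes the cells freely. We write $\overline X=X/\ZZ_2$, and let $\ind X$ be
the least $d$ for which there is a $\ZZ_2$-map $X\to S^d$.

The cells of $\Hom(K_2,G)$ are indexed by the pairs $(A,B)$ of non-empty
subsets of~$V(G)$ such that every vertex of~$A$ is adjacent to every vertex
of~$B$. The construction is functorial, and $\Hom(K_2,K_n)$ is
$\ZZ_2$-homeomorphic to~$S^{n-2}$~\cite{BK}. All graphs are finite and
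loopless, and have at least one edge.

\begin{proposition}\label{prop:graphs}\
  \begin{enumerate}
  \item[(a)] If $G_1\times\dots\times G_r$ is $n$-colorable, then there is a
    $\ZZ_2$-map $\prod_i\Hom(K_2,G_i)\to S^{n-2}$.
  \item[(b)] \cite{Csorba}, \cite[Section~5]{Matsushita} For any complexes $X$
    and $Y$ there are graphs $G$ and~$H$ such that $\Hom(K_2,G)$ and
    $\Hom(K_2,H)$ are $\ZZ_2$-homotopy equivalent to $X$ and~$Y$,
    respectively, and $\chi(G\times H)=\ind(X\times Y)+2$.
  \end{enumerate}
\end{proposition}

Part~(a) holds because $(A_i,B_i)_{i}\mapsto(\prod_i A_i,\prod_i B_i)$ is an
equivariant order-preserving map of face posets.

\subsection{Factors that contain a sphere}

\begin{lemma}\label{lem:degree}
  Let $X$ be a connected complex, let $d\ge1$, and let
  $h:X\times S^d\to S^d$ be a $\ZZ_2$-map such that the maps $h(x,\cdot)$ have
  degree~$\delta$. If $\delta=0$, or if $d$ is odd and $\delta$ is even, then
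  $\ind X\le d$.
\end{lemma}

\begin{proof}
  Suppose first that $\delta=0$. Given a $\ZZ_2$-map $g$ from the
  $(k-1)$-skeleton of~$X$ to~$S^d$, we claim that the $\ZZ_2$-map
  $x\mapsto h(x,g(x))$ extends to the $k$-skeleton. Let $\phi:D^k\to X$ be the
  characteristic map of a cell. On $\partial D^k$, the homotopy
  $h(\phi(ts),g\phi(s))$, $0\le t\le1$, connects our map to one that factors
  through the null-homotopic map $h(\phi(0),\cdot)$. So we can extend it over
  one $k$-cell of each orbit, and over the other one by equivariance. Induction
  on~$k$ gives $\ind X\le d$.

  Now let $d$ be odd. Composing $h$ with a linear reflection changes $\delta$
  to~$-\delta$. The map $(y,z)\mapsto2\langle y,z\rangle y-z$ is a $\ZZ_2$-map
  $S^d\times S^d\to S^d$ of bidegree $(2,-1)$, so substituting $z=h(x,y)$
  changes $\delta$ to $2-\delta$. These two operations take every even integer
  to~$0$.
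\end{proof}

Since a map $S^{d+1}\to S^d$ has degree~$0$ on the equator, the lemma contains
the theorem of Daneshpajouh, Karasev and Volovikov~\cite{DKV} on products with
a sphere. It also reaches one dimension further.

\begin{theorem}\label{thm:connected}
  Let $d\ge1$, and let $X_1,\dots,X_r$ be connected complexes that receive
  $\ZZ_2$-maps from~$S^d$; for example, they may be $(d-1)$-connected. If
  there is a $\ZZ_2$-map $f:X_1\times\dots\times X_r\to S^d$, then
  $\ind X_i\le d$ for some~$i$.
\end{theorem}

\begin{proof}
  Restrict $f$ to $(S^d)^r$, and let $\delta_j$ be its degree on the $j$-th
  factor. The restriction to the diagonal is a $\ZZ_2$-map $S^d\to S^d$, so
  its degree $\sum_j\delta_j$ is odd. Choose $i$ with $\delta_i$ odd. Mapping
  $S^d$ diagonally to the remaining factors, we obtain a $\ZZ_2$-map
  $X_i\times S^d\to S^d$ with the even degree $\delta=\sum_{j\ne i}\delta_j$.
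  If $d$ is even, the pullback of the generator of $H^d(S^d)$ has square zero.
  Hence $\delta_i\delta_j=0$ for all $j\ne i$, and $\delta=0$. In both cases
  Lemma~\ref{lem:degree} applies.
\end{proof}

\section{The case $d=2$}

A complex of large index need not receive a $\ZZ_2$-map from~$S^2$, so in
general we must work with circles.

\subsection{Circles and tori}

\begin{lemma}\label{lem:circle}
  Let $X$ be a connected complex with $\ind X\ge2$. Then there is a $\ZZ_2$-map
  $\alpha:S^1\to X$ whose class in $H_1(X;\ZZ)$ has finite order.
\end{lemma}

\begin{proof}
  Let $w:H_1(\overline X;\ZZ)\to\ZZ_2$ classify the double cover. If $w$
  vanished on the torsion subgroup, it would lift to a homomorphism to~$\ZZ$.
  That homomorphism would be induced by a map $\overline X\to\RP^1$, covered by
  a $\ZZ_2$-map $X\to S^1$. Hence some loop in~$\overline X$ has a homology
  class of finite order on which $w$ is non-zero. Its double cover is a
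  $\ZZ_2$-map $\alpha:S^1\to X$. The class of~$\alpha$ is the transfer of the
  class of the loop, so it has finite order as well.
\end{proof}

Regard $S^1$ as the equator of~$S^2$, and let
$p_1,p_2:S^1\times S^1\to S^2$ be the two projections. For a $\ZZ_2$-map
$f:(S^1)^r\to S^2$ we put
\[
  f_i(s,z)\ =\ f(z,\dots,z,s,z,\dots,z),
\]
with $s$ in position~$i$. The next lemma is part of the classification of such
maps by Avvakumov, Filakovsk\'y, Opr\v sal, Tasinato and Wagner~\cite{AFOTW}.
We include a proof.

\begin{lemma}\label{lem:torus}
  Let $r\ge2$. For every $\ZZ_2$-map $f:(S^1)^r\to S^2$, some $f_i$ is
  $\ZZ_2$-homotopic to~$p_1$.
\end{lemma}

\begin{proof}
  Two $\ZZ_2$-maps $f,g:(S^1)^r\to S^2$ have a primary difference $d(f,g)$ in
  $H^2\big(\overline{(S^1)^r};\widetilde\ZZ\big)$, where $\widetilde\ZZ$ denotes
  the integers twisted by the double cover. This class is natural and additive.
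  For $r=2$, it vanishes if and only if $f$ and $g$ are $\ZZ_2$-homotopic.

  The coordinates $(z_1^2,\,z_2/z_1,\dots,z_r/z_1)$ identify the orbit space
  with $S^1\times(S^1)^{r-1}$, and the twisting comes from the first factor.
  Since $H^0(S^1;\widetilde\ZZ)=0$ and $H^1(S^1;\widetilde\ZZ)=\ZZ_2$, the
  K\"unneth formula shows that our group is~$\ZZ_2^{\,r-1}$. Moreover, its
  elements are detected on the $r-1$ coordinate tori that contain the first
  circle. In other words, $d(f,g)=0$ if and only if $d(f_i,g_i)=0$ for
  $i=2,\dots,r$.

  For $r=2$ there are thus at most two $\ZZ_2$-homotopy classes. A
  $\ZZ_2$-homotopy from $p_1$ to~$p_2$ would be a $\ZZ_2$-map from the join
  $S^1\star S^1=S^3$ to~$S^2$, contrary to the Borsuk--Ulam theorem. Therefore
  each $f_i$ is $\ZZ_2$-homotopic to $p_1$ or to~$p_2$.

  Suppose that $f_i\simeq p_2$ for $i=2,\dots,r$, and let $g$ be the projection
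  to the first coordinate. Then $g_i=p_2$ for $i\ge2$, so $d(f,g)=0$. By
  naturality $d(f_1,g_1)=0$, and hence $f_1\simeq g_1=p_1$.
\end{proof}

\subsection{Lifting through the Hopf map}

Let $S^3\subset\HH$ be the group of unit quaternions, $\TT\subset S^3$ the
group of unit complex numbers, and $S^2$ the sphere of imaginary unit
quaternions. The Hopf map $\eta(u)=\bar u\,\qi\,u$ is a principal $\TT$-bundle
$S^3\to S^2$ for left multiplication, and it satisfies $\eta(\qj u)=-\eta(u)$.

\begin{definition}
  Let $\LL=\TT\backslash\Map(S^1,S^3)$ be the space of free loops in~$S^3$
  modulo left multiplication by constants in~$\TT$, with the involution
  \[
    \tau[\gamma]\ =\ [\,z\mapsto\qj\,\gamma(-z)\,].
  \]
\end{definition}

This is a well-defined involution because $\qj t=\bar t\,\qj$ for $t\in\TT$ and
$\qj^2\in\TT$. The space~$\LL$ is metrizable. Composition with~$\eta$ is a
fiber bundle $\LL\to\Map(S^1,S^2)$, which is equivariant if we let
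$(\tau p)(z)=-p(-z)$ on the base. Its fiber is $\Map(S^1,\TT)/\TT$. The
components of the fiber are indexed by the winding number, and each of them is
contractible.

\begin{proposition}\label{prop:lift}
  Let $X$ be a connected complex and $h:X\times S^1\to S^2$ a $\ZZ_2$-map.
  Suppose that
  \begin{enumerate}
  \item[(i)] $h\circ(\lambda\times\id)$ has degree~$0$ for every loop
    $\lambda:S^1\to X$, and
  \item[(ii)] $h\circ(\alpha\times\id)$ is $\ZZ_2$-homotopic to~$p_1$ for some
    $\ZZ_2$-map $\alpha:S^1\to X$.
  \end{enumerate}
  Then there is a $\ZZ_2$-map $X\to\LL$.
\end{proposition}

\begin{proof}
  Pull the bundle $\LL$ back along the $\ZZ_2$-map $x\mapsto h(x,\cdot)$ and
  divide by~$\ZZ_2$. This gives a bundle over~$\overline X$, and we must find a
  section of it. The components of the fiber are contractible, so it is enough
  to find a component that is fixed by the monodromy action
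  of~$\pi_1(\overline X)$. We take $\alpha(1)$ as the base point. The group
  $\pi_1(\overline X)$ is generated by $\pi_1(X)$ and the
  loop~$\overline\alpha$ covered by~$\alpha$.

  Let $\lambda$ be a loop in~$X$. By~(i), the map $h\circ(\lambda\times\id)$
  lifts to a map $\Gamma:S^1\times S^1\to S^3$. For each $k\in\ZZ$, the map
  $(s,z)\mapsto z^k\,\Gamma(s,z)$ is another lift, and these lifts meet all
  components of the fiber. Hence $\pi_1(X)$ fixes every component.

  It remains to find a section over~$\overline\alpha$. By~(ii) and the covering
  homotopy property, we may replace $h\circ(\alpha\times\id)$ by~$p_1$. Now
  send $s\in S^1$ to the class of the constant loop at any $u\in\eta^{-1}(s)$.
  This is a lift to~$\LL$, and it is equivariant because $\eta(\qj u)=-s$.
\end{proof}

\subsection{What is the index of a complex that maps to $\LL$?}

For $x=[\gamma]\in\LL$, write
\[
  u=\gamma(1)=u_1+u_2\,\qj,\qquad v=\gamma(-1)=v_1+v_2\,\qj
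\]
with $u_1,u_2,v_1,v_2\in\CC$. These four numbers are defined up to a common
factor in~$\TT$. The involution replaces $(u,v)$ by $(\qj v,\qj u)$, so it acts
by
\[
  (u_1,\,u_2,\,v_1,\,v_2)\ \longmapsto\
  (-\bar v_2,\ \bar v_1,\ -\bar u_2,\ \bar u_1).
\]
Put $s=u_1+v_2\,\qj$. Multiplying $\gamma$ by $t\in\TT$ turns $s$ into~$ts$,
and the involution turns $s$ into~$\qj s$. Consequently, the functions
\[
  \theta\ =\ u_2\bar v_1\ \in\ \CC
  \qquad\text{and}\qquad
  \varphi\ =\ \re\theta+\bar s\,\qi\,s\ \in\ \HH
\]
are well defined on~$\LL$, and both change sign under~$\tau$. We will use the
open sets
\[
  U=\{|u_1|<|u_2|\},\qquad \tau U=\{|v_2|<|v_1|\},\qquad N=U\cap\tau U,
\]
and, for $\zeta\in\TT$,
\[
  V_\zeta\ =\ \{x\in N:\ \re(\bar\zeta\,\theta(x))>0\}.
\]
Note that $\theta$ has no zeros on~$N$, and that $\tau V_\zeta=V_{-\zeta}$ is
disjoint from~$V_\zeta$. The function~$\varphi$ vanishes only where $s=0$ and
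$\theta=\pm\qi$, so
\begin{equation}\label{eq:zeros}
  \varphi^{-1}(0)\ \subset\ V_{\qi}\cup V_{-\qi}.
\end{equation}

So far we have used only two points of each loop. The rest of the loop enters
as follows. Choose a homotopy $r_t:S^1\to S^1$, $0\le t\le1$, with $r_0=\id$,
$r_t(1)=1$ and $r_1(-1)=1$, and put $R_t[\gamma]=[\gamma\circ r_t]$. This
deformation of~$\LL$ is not equivariant. It leaves $u$ unchanged and ends with
$v=u$. Therefore
\begin{equation}\label{eq:R}
  R_0=\id,\qquad R_t^{-1}(U)=U,\qquad R_1(\LL)\cap N=\emptyset.
\end{equation}

\begin{definition}
  Let $K$ be a $\ZZ_2$-space with a base point~$*$ fixed by~$\tau$. The
  \emph{support} of a map $c:\LL\to K$ is the closure of
  $c^{-1}(K\setminus\{*\})$. A $\ZZ_2$-map $c$ is \emph{$\zeta$-split} if its
  support is contained in $V_\zeta\cup V_{-\zeta}$.
\end{definition}

The key point is that a split map factors through a space of twice the
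connectivity, and that the new map is again split. The space in question is
Ganea's fiber of the inclusion of a wedge into a product~\cite{Ganea}. To avoid
problems with base points, we work with metrizable absolute neighborhood
retracts (ANRs).

\begin{lemma}\label{lem:double}
  Let $K$ be an $m$-connected ANR, $m\ge1$, with an involution and a fixed base
  point, and let $c:\LL\to K$ be $\zeta$-split. Then there are a
  $2m$-connected ANR~$K'$ with an involution and a fixed base point, a based
  $\ZZ_2$-map $e:K'\to K$, and an $\qi\zeta$-split map $c':\LL\to K'$, such
  that $c$ is $\ZZ_2$-homotopic to~$e\circ c'$.
\end{lemma}

\begin{proof}
  Let $P$ be the space of paths $a:[0,1]\to K$ with $a(1)=*$, and let
  $\Omega\subset P$ consist of those that also satisfy $a(0)=*$. Put
  \[
    K'\ =\ (P\times\Omega)\cup(\Omega\times P),\qquad
    \tau(a,b)\ =\ (\tau b,\tau a),
  \]
  with the pair of constant paths as base point. This is an ANR, being the
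  union of two closed ANRs whose intersection is an ANR. It is the homotopy
  fiber of $K\vee K\subset K\times K$. As the pair $(K\times K,K\vee K)$ is
  $(2m+1)$-connected, $K'$ is $2m$-connected. Define $e(a,b)=a(0)$ on
  $P\times\Omega$ and $e(a,b)=b(0)$ on $\Omega\times P$.

  Write $V=V_\zeta$. Let $\psi:\LL\to K$ agree with $c$ on~$V$ and be equal
  to~$*$ elsewhere. Then $\psi$ is continuous, and its support~$S$ lies in~$V$.
  By~\eqref{eq:R}, the paths
  \[
    a_x(t)=\psi(R_t x),\qquad b_x(t)=\tau\,a_{\tau x}(t)
  \]
  belong to~$P$. We have $a_x\in\Omega$ if $x\notin V$, and $b_x\in\Omega$ if
  $x\notin\tau V$. Hence $\Theta(x)=(a_x,b_x)$ is a $\ZZ_2$-map $\LL\to K'$, and
  $e\circ\Theta=c$. We will make $\Theta$ split by two $\ZZ_2$-homotopies. For
  $a\in P$ and $0\le\mu\le1$, let $a^\mu(t)=a(\mu+(1-\mu)t)$, so that $a^0=a$
  and $a^1$ is constant.

  The set $S'=\{x:R_tx\in S\text{ for some }t\}$ is closed because $[0,1]$ is
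  compact, and it lies in~$U$ by~\eqref{eq:R}. The path $a_x$ is constant for
  $x\notin S'$, and $b_x$ is constant for $x\notin\tau S'$. So both paths can be
  non-constant only on the closed invariant set
  $C=S'\cap\tau S'\subset N$. Let
  \[
    C_+\ =\ \{x\in C:\ \theta(x)\in\RR_{>0}\,\zeta\},
  \]
  a closed subset of~$\LL$ contained in~$V$. Choose a continuous function
  $\mu:\LL\to[0,1]$ that vanishes outside~$V$ and equals~$1$ on an open
  neighborhood~$O$ of~$C_+$. The first homotopy is
  \[
    (x,t)\ \longmapsto\ \big(a_x^{\,t\mu(x)},\ b_x^{\,t\mu(\tau x)}\big).
  \]
  It is equivariant. It stays in~$K'$, because on $V$ the second path is an
  unchanged element of~$\Omega$, on $\tau V$ the first path is, and elsewhere
  nothing moves. Call the resulting map $(a'_x,b'_x)$.

  Outside the closed invariant set $B=C\setminus(O\cup\tau O)$, at least one of
  $a'_x$ and $b'_x$ is constant. On~$B$ we have $\theta\notin\RR\zeta$, so
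  $B\subset V_{\qi\zeta}\cup V_{-\qi\zeta}$. Choose a continuous invariant
  function $\nu:\LL\to[0,1]$ that vanishes on~$B$ and equals~$1$ on a
  neighborhood of the complement of $V_{\qi\zeta}\cup V_{-\qi\zeta}$. The second
  homotopy is
  \[
    (x,t)\ \longmapsto\ \big((a'_x)^{t\nu(x)},\ (b'_x)^{t\nu(x)}\big).
  \]
  It is equivariant. It stays in~$K'$, because wherever something moves, one of
  the two paths is constant. It ends at an $\qi\zeta$-split map~$c'$.
\end{proof}

\begin{theorem}\label{thm:L}
  Every complex $X$ that admits a $\ZZ_2$-map to~$\LL$ has $\ind X\le3$.
\end{theorem}

\begin{proof}
  By~\eqref{eq:zeros}, there is a continuous function $\kappa:\LL\to[0,1]$ that
  equals~$1$ on $\varphi^{-1}(0)\cap V_{\qi}$ and vanishes outside a closed
  subset of~$\LL$ contained in~$V_{\qi}$. The map
  $(\varphi,\ \kappa-\kappa\circ\tau):\LL\to\HH^2$ has no zeros and changes
  sign under~$\tau$. Normalizing it, we obtain a $\ZZ_2$-map $\Phi:\LL\to S^7$.
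  Let
  \[
    c\ =\ [\,\varphi:\kappa-\kappa\circ\tau\,]\ :\ \LL\ \longrightarrow\
    \HH\mathrm{P}^1
  \]
  be its projection to the quaternionic projective line. We give
  $\HH\mathrm{P}^1\cong S^4$ the trivial involution and the base point $[1:0]$.
  Then $c$ is an $\qi$-split map to a $3$-connected ANR.

  After enough applications of Lemma~\ref{lem:double}, $c$ factors up to
  $\ZZ_2$-homotopy through a $(\dim X)$-connected $\ZZ_2$-space with a fixed
  point. Since the involution on~$X$ is free, any two $\ZZ_2$-maps from~$X$ to
  such a space are $\ZZ_2$-homotopic, and one of these maps is constant.
  Therefore the map $\overline X\to\HH\mathrm{P}^1$ induced by~$c$ is
  null-homotopic.

  This map is the composite of the map $\overline X\to\RP^7$ induced by~$\Phi$
  with the bundle projection $\RP^7\to\HH\mathrm{P}^1$. Lifting the
  null-homotopy, we deform $\overline X\to\RP^7$ into a fiber~$\RP^3$. On the
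  double covers, we have found a $\ZZ_2$-map $X\to S^3$.
\end{proof}

\subsection{Products that map to the $2$-sphere}

\begin{theorem}\label{thm:main}
  Let $X_1,\dots,X_r$ be complexes. If there is a $\ZZ_2$-map
  $f:X_1\times\dots\times X_r\to S^2$, then $\ind X_i\le3$ for some~$i$.
\end{theorem}

\begin{proof}
  We may assume that $r\ge2$ and that $\ind X_j\ge2$ for all~$j$. Replace $X_j$
  by the preimage of a component of~$\overline X_j$ on which the index is
  attained. This preimage is connected, for otherwise its index would be~$0$.

  Choose $\alpha_j:S^1\to X_j$ as in Lemma~\ref{lem:circle}, and apply
  Lemma~\ref{lem:torus} to $f\circ(\alpha_1\times\dots\times\alpha_r)$. For the
  resulting~$i$, the map $h:X_i\times S^1\to S^2$ given by
  \[
    h(x,z)\ =\
    f\big(\alpha_1(z),\dots,\alpha_{i-1}(z),\,x,\,\alpha_{i+1}(z),\dots,
    \alpha_r(z)\big)
  \]
  satisfies condition~(ii) of Proposition~\ref{prop:lift} with
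  $\alpha=\alpha_i$. The loop $(\alpha_j)_{j\ne i}$ has finite order in the
  homology of $\prod_{j\ne i}X_j$. Its cross product with any loop in~$X_i$
  therefore has finite order too, and is sent to zero in $H_2(S^2)=\ZZ$. This is
  condition~(i). Hence $X_i$ admits a $\ZZ_2$-map to~$\LL$, and
  Theorem~\ref{thm:L} applies.
\end{proof}

Together with Proposition~\ref{prop:graphs}(a) and
Theorem~\ref{thm:connected}, this yields the following.

\begin{corollary}\label{cor:graphs}
  If $\ind\Hom(K_2,G_i)\ge4$ for all~$i$, then
  $\chi(G_1\times\dots\times G_r)\ge5$. If all the complexes $\Hom(K_2,G_i)$
  are simply connected, then it suffices that their indices be at least~$3$.
  \hfill$\Box$
\end{corollary}

\begin{example}
  Let $X=\RP^{2m-1}$, with the involution induced by multiplication by~$\qi$
  on~$\CC^m$. Its coindex and cohomological index equal~$1$, while
  $\ind X\ge m$ for $m\ge2$~\cite{Stolz}. For $m\ge4$, Theorem~\ref{thm:main}
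  gives $\ind(X\times Y)\ge3$ for every complex~$Y$ of index at least~$4$. The
  product formulas for the two smaller invariants give only the lower
  bound~$1$.
\end{example}

\section{Moore spaces and symmetric groups}\label{sec:sharp}

The number~$3$ in Theorem~\ref{thm:main} comes from the proof as an upper
bound. We now show that it is attained.

\begin{theorem}\label{thm:sharp}
  Let $n\ge4$.
  \begin{enumerate}
  \item[(a)] There are complexes $X$ and $Y$ with $\ind X=3$, $\ind Y\ge n$ and
    $\ind(X\times Y)=2$.
  \item[(b)] There are graphs $G$ and $H$ with $\ind\Hom(K_2,G)=3$,
    $\ind\Hom(K_2,H)\ge n$ and $\chi(G\times H)=4$.
  \end{enumerate}
\end{theorem}

The complex $X$ will be built from \emph{twice} a homotopy class that vanishes
once the involution is forgotten. The complex~$Y$ will parametrize
null-homotopies for all classes of this kind. Throughout,
$m_\ell:S^\ell\to S^\ell$ denotes the iterated unreduced suspension of the
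squaring map of~$S^1$.

\subsection{A family of maps of order four}

Let $M^q=\Sigma^{q-2}\RP^2=S^{q-1}\cup_2e^q$ be the mod~$2$ Moore space.
Adams~\cite{Adams} constructed maps $M^{q+8}\to M^q$ that induce isomorphisms
in complex, and hence in real, $K$-theory. By Cohen and
Neisendorfer~\cite{CN}, such maps exist for all $q\ge5$.

\begin{lemma}\label{lem:beta}
  For every positive integer $\ell\equiv3\pmod 8$ there is a based map
  $\beta:S^\ell\to\Map(\RP^2,S^3)$ such that
  \begin{enumerate}
  \item[(i)] $2[\beta]$ is a non-zero element of
    $\pi_\ell\Map(\RP^2,S^3)$ whose order is a power of~$2$, and
  \item[(ii)] $\beta$ is null-homotopic as a map to $\Map(S^2,S^3)$.
  \end{enumerate}
  Here the base point is the constant map~$1$, and maps on~$\RP^2$ are regarded
  as even maps on~$S^2$.
\end{lemma}

\begin{proof}
  The generator of $\pi_4(S^3)$ has order~$2$, so it extends to a map
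  $M^5\to S^3$. Pull back the generator of $\widetilde{KO}{}^3(S^3)$ to
  $\widetilde{KO}{}^3(M^5)=\widetilde{KO}{}^0(\RP^2)=\ZZ_4$. The result is
  non-zero on the bottom cell, because real $K$-theory detects the stable Hopf
  map. It therefore has order~$4$.

  Composing with Adams maps, we obtain a map
  $\Sigma^\ell\RP^2=M^{\ell+2}\to S^3$ that also pulls the generator back to an
  element of order~$4$. So twice this map is non-zero in the finite $2$-group
  $[\Sigma^\ell\RP^2,S^3]$, which is a direct summand of
  $\pi_\ell\Map(\RP^2,S^3)$. Let $\beta$ be the adjoint map. This proves~(i).

  The covering $S^2\to\RP^2$ is the attaching map of the top cell of~$\RP^3$.
  As $\RP^3$ is parallelizable, this map is stably trivial. By the Freudenthal
  theorem, its $\ell$-fold suspension is null-homotopic for $\ell\ge3$, and (ii)
  follows.
\end{proof}

\subsection{The first factor}

Fix $\ell$ and $\beta$ as in Lemma~\ref{lem:beta}, and define
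\[
  b:S^\ell\times S^2\to S^2,\qquad b(t,x)=q\,x\,\bar q,\quad\text{where }
  q=\beta(m_\ell(t))(x).
\]
We let $\ZZ_2$ act trivially on $S^\ell$ and~$D^{\ell+1}$. Since $q$ is an even
function of~$x$, the map $b$ is equivariant. Put
\[
  X_\ell\ =\ S^2\ \cup_b\ (D^{\ell+1}\times S^2).
\]
By cellular approximation, $X_\ell$ is $\ZZ_2$-homotopy equivalent to a complex.

\begin{proposition}\label{prop:X}
  $\ind X_\ell\ge3$.
\end{proposition}

\begin{proof}
  Suppose that there is a $\ZZ_2$-map $X_\ell\to S^2$, and let $g$ be its
  restriction to~$S^2$. The degree~$k$ of~$g$ is odd. The space $\Gamma$ of
  $\ZZ_2$-maps $S^2\to S^2$ is the space of sections of the bundle
  $\overline{S^2\times S^2}\to\RP^2$. Consider the bundle map
  \[
    \RP^2\times S^3\ \longrightarrow\ \overline{S^2\times S^2},\qquad
    ([x],q)\ \longmapsto\ [\,x,\ g(q\,x\,\bar q)\,],
  \]
  and the induced map $J:\Map(\RP^2,S^3)\to\Gamma$ of section spaces.

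  On each fiber, the bundle map is a map $S^3\to S^2$ of Hopf
  invariant~$\pm k^2$. It is thus homotopic to a map $S^3\to S^3$ of odd degree
  followed by~$\eta$, and induces an isomorphism on $\pi_i\otimes\ZZ_{(2)}$ for
  all $i\ge3$. Now filter $\RP^2$ by its three cells and apply the five lemma to
  the fibrations given by restricting sections. This shows that $J$ induces an
  isomorphism on $\pi_\ell\otimes\ZZ_{(2)}$, because $\ell\ge3$.

  By Lemma~\ref{lem:beta}(i), the class $J_*(2[\beta])$ is therefore non-zero.
  But it is represented by $t\mapsto g\circ b(t,\cdot)$, and the map
  $X_\ell\to S^2$ extends this family over~$D^{\ell+1}$. This is a
  contradiction.
\end{proof}

\subsection{The second factor}

Let $\Sigma_\ell$ be the sphere $S^{\ell+1}$, with the reflection in its
equator~$S^\ell$ as involution. Consider the space of all maps
$y:D^{\ell+1}\to\Sigma_\ell$ that restrict to $m_\ell$ on the boundary. The
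reflection acts on it by composition. Its components are indexed by the degrees
of~$y$ over the two hemispheres, which add up to~$2$ if both hemispheres are
oriented so as to have boundary~$S^\ell$. Let $Y_\ell$ be the component on
which both degrees are~$1$. It is invariant under the reflection.

\begin{proposition}\label{prop:Y}
  For every $n\ge2$ there is a complex $Y$ with $\ind Y>n$ that admits a
  $\ZZ_2$-map to $Y_\ell$ for all sufficiently large~$\ell$.
\end{proposition}

\begin{proof}
  Suspension gives $\ZZ_2$-maps $Y_\ell\to Y_{\ell+1}$. Let $Y_\infty$ be their
  mapping telescope. Gluing each $y$ to a fixed element of~$Y_\ell$ along the
  boundary identifies $Y_\ell$, up to weak equivalence, with a component of
  $\Omega^{\ell+1}S^{\ell+1}$, compatibly with suspension. So, if we forget the
  involution, $Y_\infty$ is weakly equivalent to the base component $Q_0S^0$
  of~$\Omega^\infty S^\infty$. In particular, its homotopy groups are finite.
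  Hence there is a CW-complex~$W$ with finite skeleta~$W_k$ and a free cellular
  involution, together with a $\ZZ_2$-map $W\to Y_\infty$ that is a weak
  equivalence of the underlying spaces. Each $W_k$ is compact, so it maps to
  $Y_\ell$ for all large~$\ell$. It remains to show that $\ind W_k>n$ for
  some~$k$.

  First we claim that there is no $\ZZ_2$-map $W\to S^n$. We use two theorems.
  By Barratt and Priddy~\cite{BP}, there is an integral homology equivalence
  $B\mathfrak S_\infty\to Q_0S^0$, where $\mathfrak S_\infty$ is the union of
  the finite symmetric groups. By Miller~\cite[Theorem~A]{Miller}, the space of
  based maps from the classifying space of a locally finite group to a
  connected finite-dimensional CW-complex is weakly contractible. As $S^n$ is
  simply connected, it follows that the inclusion of the constant maps
  \[
    S^n\ \longrightarrow\ \Map(W,S^n)
  \]
  is a weak equivalence; see also McGibbon~\cite{McGibbon}. This inclusion is
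  equivariant for the action of~$\ZZ_2$ by conjugation. A $\ZZ_2$-map
  $W\to S^n$ would be a fixed point of that action, and would give a constant
  $\ZZ_2$-map $S^{n+1}\to\Map(W,S^n)$. Because the involution on $S^{n+1}$ is
  free, we could deform this map equivariantly into~$S^n$, contrary to the
  Borsuk--Ulam theorem.

  Now let $A_k$ be the set of $\ZZ_2$-homotopy classes of $\ZZ_2$-maps
  $W_k\to S^n$. By obstruction theory, $A_k$ is finite if all the groups
  $H^i(\overline W_k;\pi_i(S^n))$, with twisted coefficients, are finite. This
  is the case for $k\ge2n$. Indeed, $\pi_i(S^n)$ is finite unless $i=n$ or
  $i=2n-1$, and in these two degrees $W_k$ has no rational cohomology. If every
  $A_k$ were non-empty, then the inverse limit of these finite sets would be
  non-empty too. By the homotopy extension property, we would obtain a
  $\ZZ_2$-map $W\to S^n$. So some $A_k$ is empty, and we take $Y=W_k$.
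\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Take $Y$ from Proposition~\ref{prop:Y}, choose $\ell\equiv3\pmod 8$ so large
that $Y$ maps to~$Y_\ell$, and let $X=X_\ell$. We construct a $\ZZ_2$-map
$X_\ell\times Y_\ell\to S^2$.

Let $\ZZ_2$ act on $\Map(S^2,S^3)$ through the antipodal map of~$S^2$, so that
$\beta$ takes values in the fixed points. By Lemma~\ref{lem:beta}(ii), $\beta$
extends over the upper hemisphere of~$\Sigma_\ell$. By reflection, it extends to
a $\ZZ_2$-map
\[
  \widehat\beta:\Sigma_\ell\ \longrightarrow\ \Map(S^2,S^3).
\]
On $D^{\ell+1}\times S^2\times Y_\ell$ we now define
\[
  f(t,x,y)\ =\ q\,x\,\bar q,\qquad\text{where }
  q=\widehat\beta\big(y(t)\big)(x).
\]
Replacing $(x,y)$ by $(-x,\tau y)$ does not change~$q$, so $f$ is equivariant.
For $t\in S^\ell$ we have $y(t)=m_\ell(t)$, and hence $f(t,x,y)=b(t,x)$.
Therefore $f$ and the projection $S^2\times Y_\ell\to S^2$ glue together to the
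desired map.

Thus $\ind(X\times Y)\le2$. Equality holds because \eqref{eq:conj} is true for
$d=1$~\cite{Matsushita,Wrochna}. Since $\ind Y\ge4$, Theorem~\ref{thm:main}
gives $\ind X\le3$, and Proposition~\ref{prop:X} gives $\ind X\ge3$. This
proves part~(a). Part~(b) follows from part~(a) and
Proposition~\ref{prop:graphs}(b).\hfill$\qed$

\begin{remark}
  The complex $X$ in Theorem~\ref{thm:sharp} is simply connected. So in
  Theorem~\ref{thm:connected} it is not enough to impose the hypothesis on one
  of the two factors.
\end{remark}

\begin{remark}
  Consider the topological Poljak--R\"odl function of the group~$\ZZ_2$
  (cf.~\cite{Daneshpajouh}),
  \[
    t(n)\ =\ \min\{\ind(X\times Y):\ \ind X\ge n,\ \ind Y\ge n\}.
  \]
  Theorems~\ref{thm:main} and~\ref{thm:sharp} say that $t(3)=2$ and that
  $t(n)\ge3$ for all $n\ge4$. The exact analogue for graphs would be that
  factors of large chromatic number force a fifth color on the product, and this
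  is false by~\cite{Raanes}.
\end{remark}

\end{document}
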